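\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\LR}{L^{\mathrm{Rad}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

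\title{\bf The likelihood ratio of the spiked Wigner model\\ under an arbitrary prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic law of the likelihood ratio for testing a rank-one spike in a Gaussian Wigner matrix, at every signal strength below the reconstruction threshold $\lambda_c$, when the coordinates of the spike are i.i.d.\ copies of an arbitrary random variable $X$. For bounded $X$, El Alaoui, Krzakala and Jordan proved that the log-likelihood ratio is asymptotically normal and that the two hypotheses are mutually contiguous. We show that these conclusions hold if and only if $t^4\P(|X|>t)=o(\log t)$, and that this condition can fail while $\lambda_c>0$. In general, the likelihood ratio under the null is asymptotically a log-normal variable multiplied by a deterministic factor $\pi_N$, and under the alternative a mass $1-\pi_N$ escapes to infinity. The factor is the probability that a Brownian motion, sampled at times set by the largest coordinates of the spike, stays below a barrier. This gives the performance of the optimal test for every prior. The proof combines a fractional-moment bound on the overlap with a second moment truncated by the entries of a resolvent.
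\end{abstract}

\section{Introduction}

A low-rank signal added to a large random matrix is the basic test case for principal component analysis in high dimension \citep{johnstone}. The top eigenvalue reveals the signal when its strength exceeds a spectral threshold \citep{bbp,peche}. What a test with access to the whole matrix can achieve is a question about the likelihood ratio (LR). For a spike that is uniform on a sphere, the log-LR is asymptotically normal up to the spectral threshold; see \citet{omh} for the covariance model. For a spike with independent coordinates, the answer depends on their law.

We consider the spiked Wigner model
\begin{equation}\label{model}
Y=\sqrt{\frac{\lambda}{N}}\,x^*x^{*\top}+W .
\end{equation}
Here $W$ is symmetric, with independent entries $W_{ij}\sim\normal(0,1)$ for $i<j$ and $W_{ii}\sim\normal(0,\sigma^2)$. We allow $\sigma\in(0,\infty]$, where $\sigma=\infty$ means that the diagonal is not observed. The coordinates of $x^*\in\R^N$ are i.i.d.\ copies of a random variable $X$, whose law is the prior. The task is to test a given $\lambda>0$ against $\lambda=0$.

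Estimation of $x^*$ becomes possible at a reconstruction threshold $\lambda_c$, predicted by \citet{lkz} and established for all priors of finite variance by \citet{lm}. For detection, \citet{pwbm} and \citet{banks} proved contiguity in part of the range $\lambda<\lambda_c$ by conditioned second moments. \citet{ekj} then proved that the log-LR is asymptotically normal in the whole range, provided that $X$ is bounded. Later work covers some unbounded priors, in a range dictated by a second moment: \citet{bm} treat sub-Gaussian priors, and \citet{chl} treat symmetric priors with all moments finite. The latter paper and \citet{cll} also allow non-Gaussian noise. To our knowledge, normality up to $\lambda_c$ was open even for the sparse Gaussian prior.

Since $\lambda_c$ makes sense for every prior, one may hope that the theorem of \citet{ekj} needs no hypothesis other than $\lambda<\lambda_c$. We show that this is false, and we prove the statement that does hold for every prior. The relevant quantity is
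\begin{equation}\label{tau}
\tau:=\limsup_{t\to\infty}\frac{t^4\,\Fb(t)}{\log t},\qquad \Fb(t):=\P(|X|>t).
\end{equation}
For a centered prior of unit variance there are three cases. If $\tau=0$, for instance if $\E X^4<\infty$, the Gaussian limit holds up to $\lambda_c$. If $\tau=\infty$, then $\lambda_c=0$ and the spike can be detected at any strength. If $0<\tau<\infty$, then $\lambda_c>0$, but the planted model is not contiguous to the null for any $\lambda>0$. In this last case the spike may have a few coordinates of order $(N\log N)^{1/4}$, which we call \emph{hubs}. They carry a vanishing fraction of its norm, yet they may give it away. We compute the probability that they do, and the law of the LR when they do not.

Section~\ref{s:setup} sets up the problem and Section~\ref{s:main} states the results. Section~\ref{s:notions} introduces the tools. Section~\ref{s:proof} derives the main theorem from four estimates, which are proved in Sections~\ref{s:hubs} and~\ref{s:overlap}. Computations for the scalar channel and for the resolvent are in the appendices.

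\section{The LR, the reconstruction threshold and the hubs}\label{s:setup}

\subsection{The LR}
Let $\P_\lambda$ be the law of $Y$ and $\Pi$ the law of $x^*$. The likelihood ratio $L=\rmd\P_\lambda/\rmd\P_0$ is
\[
L(Y)=\int L_x(Y)\,\rmd\Pi(x),\qquad
L_x(Y)=\exp\sum_{i\le j}\frac1{\sigma_{ij}^2}\Big(\sqrt{\frac\lambda N}Y_{ij}x_ix_j-\frac{\lambda}{2N}x_i^2x_j^2\Big),
\]
where $\sigma_{ij}=1$ for $i<j$ and $\sigma_{ii}=\sigma$. Terms containing $\sigma^{-2}$ are dropped when $\sigma=\infty$. We write $\LR$ for the LR of the Rademacher prior with the same $\lambda$ and $\sigma$. For $0<\lambda<1$ put
\[
\alpha=\frac{\lambda}{1-\lambda},\qquad \gamma=\frac2{\sigma^2}-1,\qquad
\mu=\frac14\big(-\log(1-\lambda)-\lambda\big)+\frac{\lambda}{2\sigma^2}.
\]
Note that $\alpha+\lambda\gamma>0$ and $e^{2\mu}=(1-\lambda)^{-1/2}e^{\lambda\gamma/2}$.

\subsection{The reconstruction threshold}
Throughout, $z$ denotes a standard Gaussian variable independent of everything else. For $r>0$ let
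\[
\ell_r(y)=\E\, e^{\sqrt r\,yX-rX^2/2},\qquad \psi(r)=\E\log \ell_r(\sqrt rX+z).
\]
Thus $\psi(r)\in[0,\infty]$ is the Kullback--Leibler divergence of the law of $\sqrt rX+z$ from that of $z$. The replica-symmetric formula is $\phi_{\mathsf{RS}}(\lambda)=\sup_{r\ge0}\{\psi(r)-r^2/(4\lambda)\}$, and the reconstruction threshold is the point at which it leaves zero:
\begin{equation}\label{lc}
\lambda_c=\inf_{r>0}\frac{r^2}{4\psi(r)} .
\end{equation}
We exclude the trivial prior $X\equiv0$. The next lemma is proved in Appendix~\ref{a:scalar}.

\begin{lemma}\label{l:positive}
If $\lambda_c>0$, then $X$ has finite variance and mean zero. If $X$ is centered with unit variance, then $\lambda_c\le1$, and $\lambda_c>0$ if and only if $\tau<\infty$.
\end{lemma}

So in the study of the range $0<\lambda<\lambda_c$, taking $X$ centered with unit variance is only a normalization.

\subsection{The contribution of the hubs}
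For $a,a'\in\R^N$ define
\begin{equation}\label{V}
V(a,a')=\frac1{2N}\Big(\alpha\,(a\cdot a')^2+\lambda\gamma\sum_i a_i^2a_i'^2\Big).
\end{equation}
Let $x_S$ be the vector $x$ with the coordinates outside $S$ set to zero. An \emph{initial segment} of $x$ is the set of indices of its $j$ largest coordinates in absolute value, ties being broken by index. For this set $S$ put $v_j=v_j(x)=V(x_S,x_S)$, and let $v_0=0$. Since
\begin{equation}\label{Vpos}
V(a,a)=\frac{\alpha}{N}\sum_{i<l}a_i^2a_l^2+\frac{\alpha+\lambda\gamma}{2N}\sum_ia_i^4 ,
\end{equation}
$v_j$ is nondecreasing in $j$ and in each $|x_i|$. With $x\sim\Pi$ and an independent standard Brownian motion $B$, define
\begin{equation}\label{pi}
\pi_N=\P\Big(B(v_j)+\frac{v_j}2\le j\log N\ \text{ for all }1\le j\le N\Big).
\end{equation}
Informally, $B(v_j)+v_j/2$ is the log-likelihood that the $j$ largest coordinates would earn if their positions were known, and $j\log N$ is the price of searching for those positions.

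\section{Fluctuations below the reconstruction threshold}\label{s:main}

We write $\rightsquigarrow$ for convergence in law and $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{t:main}
Let $X$ be centered with unit variance, let $\sigma\in(0,\infty]$ and let $0<\lambda<\lambda_c$. Then $\liminf_N\pi_N>0$ and the following hold.
\begin{enumerate}
\item[(i)] Under $\P_0$, $L-\pi_N\LR\to0$ in probability, and
\[\log L-\log\pi_N\rightsquigarrow\normal(-\mu,2\mu).\]
\item[(ii)] For every $t\in\R$,
\[\P_\lambda\big(\log L-\log\pi_N\le t\big)=\pi_N\,\Phi\Big(\frac{t-\mu}{\sqrt{2\mu}}\Big)+o(1).\]
The size of the remaining values is given by
\begin{equation}\label{escape}
\log L=\max_{0\le j\le N}\Big(\frac{v_j(x^*)}2-j\log N\Big)+O_P\big(\sqrt{\log N}\big)\qquad\text{under }\P_\lambda .
\end{equation}
\item[(iii)] $\pi_N\to1$ if and only if $\tau=0$.
\end{enumerate}
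\end{theorem}

\begin{remark}
For bounded $X$ and $\sigma=\infty$ we recover Theorem~2 of \citet{ekj}. For $\sigma<\infty$, the remark following that theorem in the first arXiv version has an additional term in $\mu$ involving $\E X^3$. Theorem~\ref{t:main} shows that no such term occurs.
\end{remark}

We have not assumed any regularity of the tail, so the theorem is stated in terms of the sequence $\pi_N$. For a regular tail the Brownian term disappears and $\pi_N$ has a limit.

\begin{corollary}\label{c:poisson}
In the setting of Theorem~\ref{t:main}, suppose that $\Fb(t)\sim\tau t^{-4}\log t$ with $0<\tau<\infty$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, and set
\[
\mathcal V_j=\frac{\tau}{16}\Big(\alpha\Big(\sum_{i\le j}\Gamma_i^{-1/2}\Big)^2+\lambda\gamma\sum_{i\le j}\Gamma_i^{-1}\Big),\qquad \mathcal V_0=0 .
\]
Then $\pi_N\to\P(\mathcal V_j\le j\text{ for all }j)\in(0,1)$. Under $\P_\lambda$, $\log L/\log N\rightsquigarrow\max_{j\ge0}(\mathcal V_j-j)$.
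\end{corollary}

A deterministic loss of mass in a normalized partition function is familiar from the random energy model at its critical temperature \citep{bkl}. Related effects occur in sparse Gaussian mixtures \citep{ingster} and in the detection of a planted star \citep{npw}. Here the loss occurs for all $\lambda\in(0,\lambda_c)$ and comes together with a log-normal factor. The hubs interact with one another and with the rest of the spike; the latter interaction produces the factor $1/(1-\lambda)$ in $\alpha$.

Our proof does not use the cavity method of \citet{ekj}. It shares with that paper the use of Guerra's interpolation at fixed overlap, which we apply to a fractional moment, in the spirit of \citet{guerra} and in the form of an inequality of \citet{kahane}. The idea of using overlap concentration in the planted model to restrict a second moment is from \citet{charting}. The truncation of the hubs follows the one used for the random energy model. A second-moment comparison with a reference partition function is also used by \citet{dh}, for the critical Sherrington--Kirkpatrick model. The only fluctuation result that we import is that of \citet{alr} for the Rademacher prior.

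\subsection{Limits of strong and weak detection}

\paragraph{Strong detection.} This means that some test has both error probabilities tending to zero.

\begin{corollary}\label{c:contiguity}
In the setting of Theorem~\ref{t:main}, $\P_0$ is contiguous to $\P_\lambda$, so strong detection is impossible. Moreover, the following are equivalent: (a) $t^4\P(|X|>t)=o(\log t)$; (b) $\log L\rightsquigarrow\normal(-\mu,2\mu)$ under $\P_0$; (c) $\log L\rightsquigarrow\normal(\mu,2\mu)$ under $\P_\lambda$; (d) $\P_\lambda$ is contiguous to $\P_0$.
\end{corollary}

\begin{proof}
By Le Cam's first lemma, the first claim is equivalent to tightness of $\log L$ under $\P_0$, and (d) to its tightness under $\P_\lambda$. Since $\log\pi_N$ is bounded, the first claim follows from (i). By (i) and (ii), each of (b), (c) and (d) is equivalent to $\pi_N\to1$. Now apply (iii).
\end{proof}

The next statement, proved at the end of Section~\ref{s:overlap}, shows that $\lambda_c$ remains the threshold for strong detection even when mutual contiguity fails below it.

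\begin{proposition}\label{p:strong}
For any prior, with no moment assumption, strong detection is possible for all $\lambda>\lambda_c$.
\end{proposition}

\paragraph{Weak detection.} The Neyman--Pearson lemma and Theorem~\ref{t:main} give the optimal errors below $\lambda_c$.

\begin{corollary}
In the setting of Theorem~\ref{t:main}, the smallest Type-II error of a test of level $u\in(0,1)$ is $\pi_N\Phi\big(\Phi^{-1}(1-u)-\sqrt{2\mu}\big)+o(1)$. The smallest sum of the two errors is
\[
1-D_{\mathsf{TV}}(\P_\lambda,\P_0)=\Phi\Big(\frac{\log\pi_N-\mu}{\sqrt{2\mu}}\Big)+\pi_N\,\Phi\Big(\frac{-\log\pi_N-\mu}{\sqrt{2\mu}}\Big)+o(1).
\]
\end{corollary}

The hubs thus multiply the Type-II error by $\pi_N$ at every level. The mass $1-\pi_N$ can be caught in polynomial time, up to any fixed tolerance; see the remark in Section~\ref{s:null}.

\section{Replicas, hubs and the resolvent}\label{s:notions}

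\subsection{Conventions}
Except in the proofs of Lemma~\ref{l:positive} and Proposition~\ref{p:strong}, we assume the hypotheses of Theorem~\ref{t:main}. Constants $c,C>0$ may depend on the prior, on $\lambda,\sigma$ and on the fixed truncation parameters below. All estimates are for large $N$ and are uniform in the vectors involved. We write $\tO(u)$ for $O(u\log^CN)$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$.

Since $\tau<\infty$, we have $\E|X|^3<\infty$ and, for $t\ge2$,
\begin{equation}\label{tails}
\E\big[|X|^l;|X|>t\big]\le Ct^{l-4}\log t\quad(l=0,1,2),\qquad \E\big[X^4;|X|\le t\big]\le C\log^2t .
\end{equation}
Put
\[
b=(N\log N)^{1/4},\qquad \omega=(\log N)^{1/4}.
\]
For each fixed $u>0$ and large $N$ we have $N\Fb(ub)\le C_0u^{-4}$, where $C_0$ depends only on the prior.

Fix $M\ge1$, $\epsilon\in(0,1)$ and an integer $k$. The hubs of $x$ are the elements of $H(x)=\{i:|x_i|>\epsilon b\}$, and we write $x_H=x_{H(x)}$. Let $\A$ be the set of vectors with at most $k$ nonzero coordinates, each at most $Mb$ in absolute value, and let
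\[
\G=\big\{x:\ x_H\in\A,\ \big|\|x\|^2-N\big|\le N^{3/4}\big\}.
\]
By~\eqref{tails}, $\sum_ix_i^2\one\{|x_i|\le Mb\}$ has mean $N+\tO(\sqrt N)$ and variance $\tO(N)$ under $\Pi$. Hence
\begin{equation}\label{good}
\Pi(x_H\in\A,\ x\notin\G)=o(1),\qquad \Pi(\G^c)\le C_0M^{-4}+C_0\epsilon^{-4}/k+o(1).
\end{equation}

\subsection{Replicas and the Nishimori property}
Let $\Q_x$ be the law of $W+\sqrt{\lambda/N}xx^\top$, and $\Q_{x,x'}$ that of $W+\sqrt{\lambda/N}(xx^\top+x'x'^\top)$. The variables $\log L_x(W)$ form a Gaussian process with covariance
\[
\K(x,x')=\frac{\lambda}{2N}\Big((x\cdot x')^2+\gamma\sum_ix_i^2x_i'^2\Big).
\]
For every event $\cE$,
\begin{equation}\label{shift}
L_x\big(W+\sqrt{\lambda/N}\,x'x'^\top\big)=e^{\K(x,x')}L_x(W),\qquad \E_0[L_xL_{x'}\one_\cE]=e^{\K(x,x')}\Q_{x,x'}(\cE).
\end{equation}
Brackets $\langle\cdot\rangle$ denote an average over independent samples $x,x'$ (replicas) from the posterior $L^{-1}L_x\,\rmd\Pi(x)$. By Bayes' rule, $(Y,x,x^*)$ and $(Y,x,x')$ have the same law under $\E_\lambda\langle\cdot\rangle$. This is the Nishimori property.

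\subsection{A statistic that finds the hubs}
Let $Y^\circ$ be $Y$ with its diagonal set to zero, and define
\[
G(Y)=\big((1+\lambda)I-\sqrt{\lambda/N}\,Y^\circ\big)^{-1},\qquad
T(Y)=\sqrt N\,(G(Y)-I)+\frac{2\sqrt\lambda}{\sigma^2}\diag(Y).
\]
For $a\in\A$ put
\[
\xi_a(Y)=\frac{a^\top T(Y)a}{2\sqrt N},\qquad \Lambda_a(Y)=\xi_a(Y)-\frac12V(a,a).
\]
We will see that $\Lambda_a$ behaves like the log-LR of a Gaussian shift experiment with covariance kernel $V$. For $x\in\G$ define the scan statistics
\[
\Sigma=\sup_{a\in\A\setminus\{0\}}\big(\Lambda_a-|\operatorname{supp}a|\log N\big),\qquad
\Sigma_x=\max_{\emptyset\ne S\subseteq H(x)}\big(\Lambda_{x_S}-|S|\log N\big)\le\Sigma ,
\]
with $\max\emptyset=-\infty$, and the event $\cE_x=\{\Sigma_x\le-\omega\}$. Finally, let
\begin{align*}
e_x(S)&=\tfrac12V(x_S,x_S)-|S|\log N,\qquad e^*(x)=\max_{S\subseteq H(x)}e_x(S)\ge0,\\
\pi(x)&=\P\big(B(v_j)+v_j/2\le j\log N\text{ for all }1\le j\le|H(x)|\ \big|\ x\big).
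\end{align*}
Both $e^*(x)$ and $\pi(x)$ are functions of $x_H$. By~\eqref{Vpos}, the maximum defining $e^*(x)$ is attained at an initial segment, possibly empty.

\section{Proof of LR fluctuations}\label{s:proof}

\subsection{Four estimates}
The first estimate says that the overlap is at most of the order that a bounded number of hubs can produce.

\begin{theorem}\label{t:overlap}
$\displaystyle\lim_{K\to\infty}\limsup_{N\to\infty}\E_\lambda\big\langle\one\{|x\cdot x'|>Kb^2\}\big\rangle=0$.
\end{theorem}

The second says that only the hubs matter in~\eqref{pi} and~\eqref{escape}.

\begin{proposition}\label{p:barrier}
There is $\delta>0$ such that the events $\cD_{j_0}=\{v_j\le2(1-\delta)j\log N\text{ for all }j_0\le j\le N\}$ satisfy $\lim_{j_0\to\infty}\liminf_N\Pi(\cD_{j_0})=1$. Given $\eta>0$, for all small $\epsilon$ and all large $N$ we have $|\pi_N-\E\pi(x)|\le\eta$, and $\max_{0\le j\le N}(v_j/2-j\log N)=e^*(x)$ with $\Pi$-probability at least $1-\eta$.
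\end{proposition}

Call $x,x'$ \emph{separated} if $|x\cdot x'|\le N^{3/4}$, $|x_i'|\le N^{1/8}$ for $i\in H(x)$, and $|x_i|\le N^{1/8}$ for $i\in H(x')$. The third estimate describes the scan statistics.

\begin{proposition}\label{p:scan}
Let $x,x'\in\G$.
\begin{enumerate}
\item[(a)] $\P_0(\Sigma\ge t)\le(\log N)^Ce^{-t}+O(N^{-D})$ for every $D$, uniformly in $t\in\R$.
\item[(b)] Under $\Q_x$, we have $\max(\Sigma_x,0)=e^*(x)+O_P(\sqrt{\log N})$. Also $\Q_x(|\Sigma_x|\le\omega)=o(1)$ and $\Q_x(\cE_x)=\pi(x)+o(1)$.
\item[(c)] If $x,x'$ are separated, then $\Q_{x,x'}(\cE_x\cap\cE_{x'})=\pi(x)\pi(x')+o(1)$.
\item[(d)] If $|x\cdot x'|\le N^{3/4}$ and $s=|H(x)\cap H(x')|\ge1$, then for all $t\ge-\log N$,
\[\Q_{x,x'}(\Sigma_x\le t)\le CN^{s}e^{t-V(x_H,x_H')}.\]
\end{enumerate}
\end{proposition}

The fourth integrates out the coordinates that are not hubs.

\begin{proposition}\label{p:near}
Suppose that $(K+1)\epsilon M+|\gamma|\epsilon^2M^2\le1/10$. Let $x,x'\sim\Pi$ be independent. Uniformly on $\{x_H,x'_H\in\A\}$,
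\[
\E\big[e^{\K(x,x')}\one\{|x\cdot x'|\le Kb^2\}\ \big|\ x_H,x_H'\big]\le(1+o(1))\,e^{2\mu+V(x_H,x_H')}.
\]
This remains true if $\lambda$ is replaced, in $\K$, $\mu$ and $V$, by any number in $(0,1)$.
\end{proposition}

\subsection{Fluctuations under $\P_0$}\label{s:null}
Fix $\eta\in(0,1/2)$. Choose $K$, then $M$, then $\epsilon$, then $k$, so that for large $N$ the expectation in Theorem~\ref{t:overlap} is at most $\eta^4$, $\Pi(\G^c)\le\eta$, and Propositions~\ref{p:barrier} and~\ref{p:near} apply. Define
\[
\bar\pi=\E[\pi(x)\one_\G(x)],\qquad \widetilde L=\int_\G\one_{\cE_x}L_x\,\rmd\Pi(x)\le L .
\]
Then $|\bar\pi-\pi_N|\le2\eta$. Call a pair $(x,x')$ \emph{near} if $x,x'\in\G$ and $|x\cdot x'|\le Kb^2$. Write $\widetilde L^2=I_{\rm near}+I_{\rm far}$, where $I_{\rm near}$ is the integral over near pairs.

\emph{Step 1: the truncation is harmless under the null.} By Proposition~\ref{p:scan}(a) and (b),
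\begin{equation}\label{step1}
\P_0(\Sigma\ge\omega)=o(1),\qquad
\E_0\big[(L-\widetilde L)\one\{\Sigma<\omega\}\big]\le\Pi(\G^c)+\sup_{x\in\G}\Q_x(|\Sigma_x|\le\omega)\le\eta+o(1).
\end{equation}

\emph{Step 2: near pairs.} By~\eqref{shift}, $\E_0I_{\rm near}=\E[\one_{\rm near}\,e^{\K(x,x')}\Q_{x,x'}(\cE_x\cap\cE_{x'})]$ for independent $x,x'\sim\Pi$. The probability that $x$ and $x'$ have exactly $s\le k$ common hubs is at most $N^s\Fb(\epsilon b)^{2s}\le CN^{-s}$. Hence Propositions~\ref{p:scan}(d) and~\ref{p:near} give, for any function $t=t(x_H)\ge-\log N$,
\begin{equation}\label{shared}
\E\Big[\one_{\rm near}\one\{H(x)\cap H(x')\ne\emptyset\}\,e^{\K(x,x')-t}\,\Q_{x,x'}(\Sigma_x\le t)\Big]\le C.
\end{equation}
With $t=-\omega$, this shows that pairs with a common hub contribute $O(e^{-\omega})$.

If there is no common hub, then $V(x_H,x_H')=0$. Proposition~\ref{p:near}, applied with a slightly larger $\lambda$, shows that $U=e^{\K(x,x')}\one_{\rm near}\one\{H(x)\cap H(x')=\emptyset\}$ is bounded in $L^p$ for some $p>1$. A pair is near but not separated with probability at most $2N\Fb(\epsilon b)\Fb(N^{1/8})=o(1)$. By Proposition~\ref{p:scan}(c), the pairs without a common hub therefore contribute $\E[U\pi(x)\pi(x')]+o(1)$. Conditioning on $x_H,x_H'$ and using Proposition~\ref{p:near} and~\eqref{good}, we obtain
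\begin{equation}\label{step2}
\E_0I_{\rm near}\le e^{2\mu}\bar\pi^2+o(1).
\end{equation}

\emph{Step 3: the other pairs.} Let $\cB=\{I_{\rm far}>\eta\widetilde L^2\}$ and $q=\langle\one\{|x\cdot x'|>Kb^2\}\rangle$. Since $I_{\rm far}\le qL^2$, on $\cB$ we have either $\widetilde L\le\eta L$ or $q>\eta^3$. Thus
\begin{equation}\label{step3}
\E_0[\widetilde L\one_\cB]\le\eta+\P_\lambda(q>\eta^3)\le2\eta .
\end{equation}
The variable $\widehat L=\widetilde L\one_{\cB^c}$ satisfies $\widehat L^2\le I_{\rm near}/(1-\eta)$.

\emph{Step 4: comparison with the Rademacher prior.} Let $\zeta,\zeta'$ be independent and uniform on $\{\pm1\}^N$. By the central limit theorem, with uniform integrability from Hoeffding's inequality,
\[
\E_0(\LR)^2=\E e^{\K(\zeta,\zeta')}\longrightarrow\E e^{\lambda(z^2+\gamma)/2}=e^{2\mu}.
\]
Put $J=\eta^{-1/4}$. With $Y=W+\sqrt{\lambda/N}xx^\top$, the identity~\eqref{shift} gives
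\begin{align*}
\E_0[\widehat L\LR]&=\E\big[\one_\G(x)\one_{\cE_x\setminus\cB}(Y)\,e^{\K(x,\zeta)}L_\zeta(W)\big]\\
&\ge\E\big[\one_\G(x)(e^{\K(x,\zeta)}\wedge J)\,\Q_{x,\zeta}(\cE_x)\big]-J\,\E\big[\one_\G(x)\one_{\cE_x\cap\cB}(Y)\LR(W)\big].
\end{align*}
By Cauchy--Schwarz and~\eqref{step3}, the last term is at most $Je^\mu\sqrt{2\eta}+o(1)$. Uniformly in $x\in\G$, Lindeberg's theorem gives $x\cdot\zeta/\sqrt N\rightsquigarrow z$. In particular $x$ and $\zeta$ are separated with probability $1-o(1)$. The vector $\zeta$ lies in $\G$ and has no hubs, so Proposition~\ref{p:scan}(c) gives
\[
\E_0[\widehat L\LR]\ge\bar\pi\,\E\big[e^{\lambda(z^2+\gamma)/2}\wedge J\big]-\sqrt2e^\mu\eta^{1/4}-o(1).
\]
Together with~\eqref{step2}, this shows that $\limsup_N\E_0(\widehat L-\bar\pi\LR)^2$ tends to zero as $\eta\to0$.

Now write
\[
L-\pi_N\LR=(L-\widetilde L)+\widetilde L\one_\cB+(\widehat L-\bar\pi\LR)+(\bar\pi-\pi_N)\LR .
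\]
By~\eqref{step1}, \eqref{step3} and Step~4, each term is small in probability when $\eta$ is small and $N$ is large. The left side does not depend on $\eta$, so it tends to zero in probability.

For $\sigma=\infty$ and $\lambda<1$, \citet{alr} proved that $\log\LR\rightsquigarrow\normal(-\mu,2\mu)$ under $\P_0$. A finite $\sigma$ adds to $\log\LR$ the independent term $\sigma^{-2}\sqrt{\lambda/N}\tr Y-\lambda/(2\sigma^2)$, so the same limit holds with our $\mu$. We show in Section~\ref{s:barrier} that $\liminf\pi_N>0$, and Theorem~\ref{t:main}(i) follows.

\begin{remark}
The test $\one\{\Sigma\ge\omega\}$ has vanishing Type-I error. By Proposition~\ref{p:scan}(b) its power is at least $1-\pi_N-2\eta-o(1)$. On the grid used in the proof of Proposition~\ref{p:scan}(a), it can be evaluated in time $N^{O(k)}$.
\end{remark}

\subsection{Fluctuations under $\P_\lambda$}
By a change of measure,
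\[
\P_\lambda(L/\pi_N\le e^t)=\pi_N\,\E_0\big[(L/\pi_N)\one\{L/\pi_N\le e^t\}\big].
\]
The integrand is bounded, so the first assertion of (ii) follows from (i).

We turn to~\eqref{escape}. By Proposition~\ref{p:barrier} we may replace the maximum by $e^*(x^*)$, at a cost of $\eta$ in probability. By Proposition~\ref{p:scan}(b) there is a constant $R$ such that, with probability at least $1-2\eta$,
\begin{equation}\label{typical}
x^*\in\G\quad\text{and}\quad\big|\max(\Sigma_{x^*},0)-e^*(x^*)\big|\le R\sqrt{\log N}.
\end{equation}

For the upper bound, let $L_{\rm near}$ be the integral of $L_x$ over those $x$ for which $(x^*,x)$ is near. By the Nishimori property $\E_\lambda[1-L_{\rm near}/L]\le3\eta$, so $L\le2L_{\rm near}$ with probability at least $1-6\eta$. Put $t=e^*(x^*)+R\sqrt{\log N}\ge0$. Using~\eqref{shared} for pairs with a common hub and Proposition~\ref{p:near} for the others, we get
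\[
\E_\lambda\big[\one_\G(x^*)\one\{\Sigma_{x^*}\le t\}\,e^{-t}L_{\rm near}\big]\le C .
\]
By Markov's inequality, $\log L\le t+\omega$ with probability at least $1-8\eta-o(1)$.

For the lower bound, Proposition~\ref{p:scan}(a) gives, for every integer $1\le n\le C\log N$,
\[
\P_\lambda(\Sigma\ge n,\ \log L\le n-\omega)\le e^{n-\omega}\,\P_0(\Sigma\ge n)\le(\log N)^Ce^{-\omega}.
\]
The sum of these bounds over $n$ is $o(1)$, and $\P_\lambda(\log L\le-\omega)\le e^{-\omega}$. Since $e^*\le C\log N$ on $\G$, it follows that on the event~\eqref{typical}, up to probability $o(1)$, we have $\log L\ge e^*(x^*)-R\sqrt{\log N}-\omega-1$. As $\eta$ is arbitrary, this proves~\eqref{escape}.

\section{Proof of the hub estimates}\label{s:hubs}

\subsection{The barrier}\label{s:barrier}
Let $\mathsf a$ be the nonincreasing function on $(0,1)$ such that $\mathsf a(U)$ has the law of $|X|$ when $U$ is uniform, and let $A(p)=\int_0^p\mathsf a^2$. The following lemma, proved in Appendix~\ref{a:scalar}, converts the definition of $\lambda_c$ into a bound on the mass of the largest coordinates.

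\begin{lemma}\label{l:quantile}
Let $0<\lambda_1<\lambda_c$ and $\alpha_1=\lambda_1/(1-\lambda_1)$. Then $A(p)^2\le(4/\alpha_1)\,p\log(1/p)$ for all small $p$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:barrier}]
Fix $\lambda_1\in(\lambda,\lambda_c)$, and choose $\kappa,\delta\in(0,1)$ with $\alpha<(1-\delta)(1-\kappa)^2\alpha_1$. Lemma~\ref{l:quantile} and the bound $A\le1$ give $NA(j/N)\le2\sqrt{j/\alpha_1}\,b^2$ for all $1\le j\le N$ and large $N$.

Write the $i$th largest of $|x_1|,\dots,|x_N|$ as $\mathsf a(U_{(i)})$, where the $U_{(i)}$ are uniform order statistics. By Chernoff's bound, $\P(U_{(i)}<(1-\kappa)i/N)\le e^{-ci}$. So for suitable $i_0$ and $M'\ge1$, with probability as close to one as we wish, $\|x\|_\infty\le M'b$ and $U_{(i)}\ge(1-\kappa)i/N$ for all $i>i_0$. On this event
\[
\sum_{i\le j}\mathsf a(U_{(i)})^2\le i_0M'^2b^2+\frac{NA(j/N)}{1-\kappa}\le\Big(i_0M'^2+\frac{2\sqrt j}{(1-\kappa)\sqrt{\alpha_1}}\Big)b^2 .
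\]
Also $\sum_{i\le j}\mathsf a(U_{(i)})^4\le M'^2b^2\sum_{i\le j}\mathsf a(U_{(i)})^2$. Therefore
\[
\frac{v_j}{\log N}\le\frac{2\alpha}{(1-\kappa)^2\alpha_1}\,j+C\sqrt j ,
\]
which is at most $2(1-\delta)j$ for all large $j$. This proves the first claim.

Put $D_j=B(v_j)+v_j/2-j\log N$. If $v_j\le2(1-\delta)j\log N$, then
\begin{equation}\label{Dj}
\P(D_j>0\mid x)\le N^{-\delta^2j/4},
\end{equation}
and these bounds sum to $o(1)$ over $j\ge1$. Choose $j_0$ and $M'$ so that $\cD_{j_0}\cap\{\|x\|_\infty\le M'b\}$ has probability at least $1-\eta/2$, and work on this event. The indices $j\ge j_0$ do not affect the maximum of $v_j/2-j\log N$, and by~\eqref{Dj} they affect the barrier event with probability $o(1)$. For $|H(x)|<j<j_0$, \eqref{Vpos} gives
\[
v_j-v_{j-1}\le(j_0\alpha+|\gamma|)M'^2\epsilon^2\log N\le\log N
\]
when $\epsilon$ is small. For these $j$ the sequence $v_j/2-j\log N$ is decreasing, and $D_j<D_{j-1}$ with probability $1-o(1)$. The remaining claims follow.
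\end{proof}

\begin{proof}[Proof of $\liminf\pi_N>0$ and of Theorem~\ref{t:main}(iii)]
Take $j_0$ with $\Pi(\cD_{j_0})\ge1/2$ for large $N$. Take $\epsilon$ so small that $\|x\|_\infty\le\epsilon b$ implies $v_j\le2(1-\delta)j\log N$ for all $j<j_0$. The events $\cD_{j_0}$ and $\{\|x\|_\infty\le\epsilon b\}$ are decreasing in the independent variables $|x_i|$. By Harris's inequality and~\eqref{Dj},
\[
\pi_N\ge\tfrac12\big(1-\Fb(\epsilon b)\big)^N-o(1)\ge\tfrac12e^{-C_0/\epsilon^4}-o(1).
\]

If $\tau=0$, then $N\Fb(\epsilon b)\to0$ for every $\epsilon$. So with probability $1-o(1)$ there are no hubs and $\pi(x)=1$, and Proposition~\ref{p:barrier} gives $\pi_N\to1$.

If $\tau>0$, take $t_n\to\infty$ with $\Fb(t_n)\ge(\tau/2)t_n^{-4}\log t_n$, and take $u$ with $(\alpha+\lambda\gamma)u^4=8$. Let $N=N_n$ be the largest integer with $ub\le t_n$. Along this subsequence $N\Fb(ub)\ge c$. So with probability bounded below, $\|x\|_\infty>ub$ and hence $v_1\ge4\log N$. On that event $D_1>0$ with probability $1-o(1)$. Thus $\liminf\pi_N<1$.
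\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poisson}]
Here $N\Fb(ub)\to\tau/(4u^4)$ for every $u>0$. So the ordered values of $x_i^4/b^4$ converge, in finite-dimensional law, to $(\tau/(4\Gamma_i))_{i\ge1}$, and $v_j/(2\log N)$ converges to $\mathcal V_j$, jointly in $j$. Each $\mathcal V_j$ with $j\ge1$ has a continuous law, and $B(v_j)=O_P(\sqrt{\log N})$. This proves both limits when $j$ is restricted to $j<j_0$. Proposition~\ref{p:barrier} and~\eqref{Dj} allow us to let $j_0\to\infty$. The limit of $\pi_N$ lies in $(0,1)$ by Theorem~\ref{t:main}.
\end{proof}

\subsection{The scan statistics}
Let $Z$ be a symmetric matrix with independent centered Gaussian entries on and above the diagonal, of variance $2(\alpha+\lambda\gamma)$ on the diagonal and $\alpha$ off it. The process $a\mapsto a^\top Za/(2\sqrt N)$ has covariance $V$. The next lemma is proved in Appendix~\ref{a:resolvent}. Gaussian fluctuations of resolvent entries are well known, see \citet{prs}; we also need the tail bound (ii) and the shift formula (iii).

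\begin{lemma}\label{l:resolvent}
\begin{enumerate}
\item[(i)] W.o.p., $\max_{i,j}|T_{ij}(W)|\le C\log N$. For a set $S$ of fixed size, the law of $T(W)_{SS}$ depends on $S$ only through $|S|$, and converges to that of $Z_{SS}$.
\item[(ii)] For $a\in\A$, $t\in\R$ and every $D$, $\P\big(\pm\xi_a(W)\ge V(a,a)/2+t\big)\le Ce^{-t}+O(N^{-D})$.
\item[(iii)] Let $x\in\G$ and $x'\in\G\cup\{0\}$ satisfy $|x\cdot x'|\le N^{3/4}$, and let $Y=W+\sqrt{\lambda/N}(xx^\top+x'x'^\top)$. W.o.p., simultaneously for all $a\in\A$,
\[\xi_a(Y)=\xi_a(W)+V(a,x)+V(a,x')+\tO(N^{-1/4}).\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:scan}]
(a) For each $S$ with $1\le|S|=s\le k$, take a grid of mesh $b/\log^3N$ in $[-Mb,Mb]^S$. It has at most $(\log N)^C$ points. By Lemma~\ref{l:resolvent}(i), w.o.p.\ rounding $a$ to the grid changes $\Lambda_a$ by $o(1)$. By Lemma~\ref{l:resolvent}(ii), at each grid point $\Lambda_a\ge s\log N+t-1$ has probability at most $CN^{-s}e^{-t}+O(N^{-D})$. Sum over the grid points and over the at most $N^s$ sets of each size.

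(d) Let $S=H(x)\cap H(x')$ and $a=x_S$. Then $V(a,x)=V(a,a)$ and $V(a,x')=V(x_H,x_H')$. By Lemma~\ref{l:resolvent}(iii), up to an event of probability $O(N^{-D})$, the inequality $\Sigma_x\le t$ implies
\[
-\xi_a(W)\ge\tfrac12V(a,a)+V(x_H,x_H')-s\log N-t-1 .
\]
Apply Lemma~\ref{l:resolvent}(ii). The terms $O(N^{-D})$ are absorbed because $|V(x_H,x_H')|\le C\log N$ and $t\ge-\log N$.

(b), (c) Let $x'$ be either zero or separated from $x$. Then $V(x_S,x')=o(1)$ for $S\subseteq H(x)$. By Lemma~\ref{l:resolvent}(i) we may couple $T(W)$ on $H(x)\cup H(x')$ with $Z$, up to an error $o_P(1)$. Lemma~\ref{l:resolvent}(iii) then gives, under $\Q_{x,x'}$,
\begin{equation}\label{gauss}
\Lambda_{x_S}-|S|\log N=e_x(S)+\frac{x_S^\top Zx_S}{2\sqrt N}+o_P(\sqrt{\log N}),\qquad \emptyset\ne S\subseteq H(x),
\end{equation}
and similarly for $x'$. There are at most $2^k$ such sets, and each Gaussian term has variance between $c\log N$ and $C\log N$. This proves the first two claims of (b). It also shows that in computing the probability of $\cE_x\cap\cE_{x'}$ we may drop the error in~\eqref{gauss} and replace $\omega$ by $0$. The Gaussian terms for $x$ and for $x'$ are independent, since the two sets of hubs are disjoint.

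For $S\subseteq S'$ we have $V(x_S,x_{S'})=V(x_S,x_S)$. So along the initial segments the Gaussian terms have the law of $(B(v_j))_j$, and the constraints for these sets hold with probability $\pi(x)$. It remains to check that the other constraints are redundant. Let $S\subseteq H(x)$ not be an initial segment, and let $S'$ be the initial segment of the same size, so that $e_x(S')\ge e_x(S)$. By~\eqref{Vpos},
\[
e_x(S\cup S')+e_x(S\cap S')-e_x(S)-e_x(S')=\frac{\alpha}{2N}\sum_{i\in S\setminus S'}\sum_{l\in S'\setminus S}x_i^2x_l^2\ge\frac{\alpha\epsilon^4}2\log N .
\]
Hence $e_x(S)\le e^*(x)-c\log N$. If $e^*(x)\le(c/2)\log N$, the constraint for $S$ holds with probability $1-o(1)$. Otherwise the constraint for the maximizing initial segment fails with probability $1-o(1)$. In both cases, removing the constraint for $S$ changes the probability by $o(1)$.
\end{proof}

\subsection{Integrating out the other coordinates}
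\begin{proof}[Proof of Proposition~\ref{p:near}]
We use only $\lambda<1$ and~\eqref{tails}, which accounts for the last assertion. Write $Q=x\cdot x'$, so that $e^{\lambda Q^2/(2N)}=\E_ze^{\sqrt{\lambda/N}\,zQ}$. Under the tilted law, $z$ is Gaussian with variance one and mean $\sqrt{\lambda/N}\,Q$. Therefore
\[
e^{\K(x,x')}\one\{|Q|\le Kb^2\}\le(1+o(1))\,\E_z\Big[\prod_ie^{\chi_i}\,;\,|z|\le(K+1)\sqrt{\log N}\Big],
\]
where
\[
\chi_i=\sqrt{\frac\lambda N}\,zx_ix_i'+\frac{\lambda\gamma}{2N}x_i^2x_i'^2 .
\]
Fix such a $z$ and condition on $x_H,x_H'$. The $\chi_i$ are then independent, and each coordinate that is not a hub has the law of $X$ given $|X|\le\epsilon b$. By~\eqref{tails}, this law has mean $\tO(N^{-3/4})$, second moment $1+\tO(N^{-1/2})$, and third and fourth absolute moments $\tO(1)$.

If $i$ is a common hub, $\chi_i$ is deterministic. Otherwise $|\chi_i|\le\frac1{10}\log N$, by the hypothesis on $\epsilon$. If $i$ is a hub of exactly one vector, then $\E|\chi_i|=\tO(N^{-1/4})$, and so $\E e^{\chi_i}=1+o(1)$. There are at most $2k$ such indices. If $i$ is a hub of neither, then $\E|\chi_i|^3=\tO(N^{-3/2})$, and Taylor's formula gives
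\[
\E e^{\chi_i}=1+\frac{\lambda(z^2+\gamma)}{2N}+\tO(N^{-3/2+1/10}).
\]
With $a=x_H$ and $a'=x'_H$, the product over all $i$ is thus
\[
(1+o(1))\exp\Big(\frac\lambda2(z^2+\gamma)+\sqrt{\frac\lambda N}\,z\,a\cdot a'+\frac{\lambda\gamma}{2N}\sum_ia_i^2a_i'^2\Big).
\]
The Gaussian integral of this exponential over all $z\in\R$ is $e^{2\mu+V(a,a')}$.
\end{proof}

\section{Overlap convergence}\label{s:overlap}

We now prove Theorem~\ref{t:overlap}. The plan is to show that, once the prior is restricted to a set of large probability, the Kullback--Leibler divergence is $O(\log N)$ at a slightly larger $\lambda$. The overlap is controlled by the derivative of this divergence. Concentration of the free energy would lose a power of $N$ here, so we use a fractional moment instead.

\subsection{Interpolation for a fractional moment}
For $\theta\in(0,1)$ and $u\in\R$ let
\[
\psi_\theta(r,u)=\frac1\theta\log\E_z\,\ell_r(\sqrt r\,u+z)^\theta .
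\]

\begin{lemma}\label{l:kahane}
Suppose $\gamma\ge0$. For every bounded Borel set $\T\subset\R^N$ with $\Pi(\T)>0$, every $x^*\in\R^N$ and every $r>0$,
\[
\frac1\theta\log\E_W\Big(\int_\T L_x(W)e^{\pm r\,x\cdot x^*}\rmd\Pi(x)\Big)^\theta\le\frac{Nr^2}{4\lambda}+\sum_i\psi_\theta(r,\pm x_i^*).
\]
\end{lemma}

\begin{proof}
Let $v=Nr^2/(2\lambda)$. Consider independent centered Gaussian processes $h_1$ and $h_0$ with covariances $C_1=\K(x,x')+v$ and $C_0'=r\,x\cdot x'$. Since $\gamma\ge0$, the arithmetic--geometric mean inequality gives $C_1\ge C_0'$ pointwise. Put $h_t=\sqrt t\,h_1+\sqrt{1-t}\,h_0$ and
\[
\mathcal Z_t=\int_\T e^{h_t(x)-\E h_t(x)^2/2\pm r\,x\cdot x^*}\rmd\Pi(x).
\]
Gaussian integration by parts gives
\[
\frac{\rmd}{\rmd t}\E\mathcal Z_t^\theta=-\frac{\theta(1-\theta)}2\,\E\big[\mathcal Z_t^\theta\,\langle(C_1-C_0')(x,x')\rangle_t\big]\le0,
\]
where $\langle\cdot\rangle_t$ is the Gibbs average associated with $\mathcal Z_t$. This is the inequality of \citet{kahane}. Now $\mathcal Z_1$ has the law of the integral in the statement times an independent factor $e^{\sqrt vz-v/2}$, whose $\theta$th moment is at least $e^{-\theta v/2}$. Enlarging $\T$ to $\R^N$ in $\mathcal Z_0$ gives $\E\mathcal Z_0^\theta\le\exp(\theta\sum_i\psi_\theta(r,\pm x_i^*))$.
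\end{proof}

For an unbounded prior, $\E e^{\theta\psi_\theta(r,X)}$ may be infinite, so we keep $x^*$ fixed and control the sum in probability. The following lemma is proved in Appendix~\ref{a:scalar}.

\begin{lemma}\label{l:scalar}
Let $0<\lambda_1<\lambda_c$. There is $\theta\in(0,1)$ with the following property. For each $M$ there is $C$ such that, for all large $N$, all $\rho\ge1$ and $r=\rho\sqrt{(\log N)/N}$,
\[
\Pi\Big(\|x\|_\infty\le Mb,\ \sum_i\psi_\theta(r,\pm x_i)>\frac{Nr^2}{4\lambda_1}\Big)\le\frac C\rho .
\]
\end{lemma}

\subsection{A logarithmic bound on the divergence}
\begin{proposition}\label{p:kl}
Suppose $\gamma\ge0$, and let $\eta\in(0,1/2)$. For large $N$ there is a bounded set $\T$ with $\Pi(\T)\ge1-\eta$ such that the model with prior $\Pi(\,\cdot\mid\T)$ has Kullback--Leibler divergence at most $C\log N$ from $\P_0$.
\end{proposition}

\begin{proof}
Fix $\lambda_1\in(\lambda,\lambda_c)$ and the corresponding $\theta$. Choose $\delta>0$ so small that
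\[
c_1:=\frac{2-(1+\delta)^3}{2\lambda}>\frac1{4\lambda}+\frac1{4\lambda_1},
\]
and put $\beta=(1+1/\delta)\lambda\gamma/2$. Choose $M$, then $\epsilon$, then $k$, so that $\beta\epsilon^2M^2\le1/10$ and $\Pi(\G^c)\le\eta/2$. Let $r_j=\rho_0(1+\delta)^j\sqrt{(\log N)/N}$ for $j\ge0$, and
\[
\T=\Big\{x\in\G:\ \sum_i\psi_\theta(r_j,\pm x_i)\le\frac{Nr_j^2}{4\lambda_1}\text{ for all }j\ge0\text{ and both signs}\Big\}.
\]
By Lemma~\ref{l:scalar} and a union bound, $\Pi(\T)\ge1-\eta$ if $\rho_0$ is a large enough constant.

Fix $x^*\in\T$. Let $Q=x\cdot x^*$ and $d(x)=N^{-1}\sum_{i\notin H(x^*)}x_i^2x_i^{*2}$. For $x\in\T$, the hubs of $x^*$ contribute at most $kM^4\log N$ to $N^{-1}\sum_ix_i^2x_i^{*2}$. Since $u+v\le\max\{(1+\delta)u,(1+1/\delta)v\}$ for $u,v\ge0$,
\[
\K(x,x^*)\le C\log N+\max\Big\{(1+\delta)\frac{\lambda Q^2}{2N},\ \beta d(x)\Big\}.
\]
If $\lambda|Q|/N<r_0$, the first term in the maximum is $O(\log N)$. If $r_j\le\pm\lambda Q/N<r_{j+1}$, that term is at most $(1+\delta)^3Nr_j^2/(2\lambda)\le\pm r_jQ-c_1Nr_j^2$. By~\eqref{shift}, the LR $L^\T$ of the conditioned prior, evaluated at $W+\sqrt{\lambda/N}x^*x^{*\top}$, therefore satisfies
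\begin{equation}\label{decomp}
L^\T\le N^C\Big(\int_\T L_x(W)e^{\beta d(x)}\rmd\Pi(x)+\sum_{j\ge0,\,\pm}e^{-c_1Nr_j^2}\int_\T L_x(W)e^{\pm r_jQ}\rmd\Pi(x)\Big).
\end{equation}
The first integral has expectation $\int_\T e^{\beta d}\rmd\Pi$. On $\T$, each term of $\beta d(x)$ is at most $\frac1{10}\log N$. So the inequality $e^u\le1+u+u^2e^u$ for $u\ge0$, together with~\eqref{tails}, gives
\[
\log\int_\T e^{\beta d}\rmd\Pi\le\frac{\beta\|x^*\|^2}{N}+\tO(N^{-2+1/10})\sum_ix_i^{*4}=O(1),
\]
because $\sum_ix_i^{*4}\le M^2b^2\|x^*\|^2=\tO(N^{3/2})$. By Lemma~\ref{l:kahane} and the definition of $\T$, the term of index $(j,\pm)$ in~\eqref{decomp} has $\theta$th moment at most $e^{-cNr_j^2}$. The function $u\mapsto u^\theta$ is subadditive, so $\E_W(L^\T)^\theta\le N^C$. Jensen's inequality gives $\E_W\log L^\T\le C\log N$. It remains to average over $x^*\in\T$.
\end{proof}

\subsection{From the divergence to the overlap}
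\begin{proof}[Proof of Theorem~\ref{t:overlap}]
Fix $\eta\in(0,1/2)$ and $\lambda'\in(\lambda,\lambda_c)$, and put $\sigma'=\min(\sigma,\sqrt2)$, for which $\gamma\ge0$. Take $\T$ from Proposition~\ref{p:kl}, applied with parameters $(\lambda',\sigma')$. A superscript $\T$ will refer to the model with prior $\Pi(\,\cdot\mid\T)$.

Let $\mathsf D(s)$ be the divergence of this model from the null, with parameters $(s,\sigma')$. By the I-MMSE relation \citep{gsv}, $\mathsf D$ is convex and $\mathsf D'(s)=\frac1{2s}\E\langle\K(x,x')\rangle^\T$, where both $\K$ and the posterior have parameters $(s,\sigma')$. Hence
\[
\E\langle(x\cdot x')^2\rangle^\T_{\lambda,\sigma'}\le4N\mathsf D'(\lambda)\le\frac{4N\mathsf D(\lambda')}{\lambda'-\lambda}\le Cb^4 .
\]
The left side equals $\E\|\E[x^*x^{*\top}\mid Y]\|_F^2$. By Jensen's inequality it can only decrease when we add noise to the diagonal or discard it. So the same bound holds with $\sigma$ in place of $\sigma'$.

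To return to the prior $\Pi$, use $L\ge\Pi(\T)L^\T$:
\[
\E_\lambda\big\langle(x\cdot x')^2\one\{x,x'\in\T\}\big\rangle=\E_0\Big[\frac1L\iint_{\T\times\T}(x\cdot x')^2L_xL_{x'}\,\rmd\Pi\,\rmd\Pi\Big]\le\E\langle(x\cdot x')^2\rangle^\T_{\lambda,\sigma}\le Cb^4 .
\]
Each replica has marginal law $\Pi$, so $\E_\lambda\langle\one\{|x\cdot x'|>Kb^2\}\rangle\le2\eta+C/K^2$, where $C$ does not depend on $K$. Let $N\to\infty$, then $K\to\infty$, then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:strong}]
We use the following fact about bounded priors, centered or not, with $\sigma=\infty$. In dimension $n$, for every $r$ and with probability tending to one under the alternative,
\begin{equation}\label{lower}
n^{-1}\log L\ge\psi(r)-r^2/(4\lambda)-o(1),
\end{equation}
uniformly for $\lambda$ in compact subsets of $(0,\infty)$. The bound in expectation is Guerra's bound in \citet[Section~7.1]{ekj}. Concentration follows from Gaussian concentration in $W$ and from the bounded differences inequality in $x^*$.

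Let $\lambda>\lambda_c$, and pick $r$ with $\psi(r)>r^2/(4\lambda)$. Let $\psi^t$ be the function $\psi$ for the prior conditioned on $|X|\le t$. Lower semicontinuity of the divergence gives $\liminf_{t\to\infty}\psi^t(r)\ge\psi(r)$. So there are $\lambda''<\lambda$ and $c>0$ such that $\psi^t(r)-r^2/(4\lambda'')\ge2c$ for all large $t$. Choose $\kappa>0$ so small that $(1-\kappa)\lambda\ge\lambda''$ and $\binom Nn\le e^{cn/2}$ for $n=\lceil(1-\kappa)N\rceil$. Then fix a large $t$ with $\Fb(t)<\kappa$.

Let $L^t$ be the LR in dimension $n$ for the conditioned prior, with signal strength $\lambda n/N$ and no diagonal. Reject the null if $L^t\ge e^{cn}$ on some $n\times n$ principal submatrix. By Markov's inequality and a union bound, the Type-I error is at most $e^{-cn/2}$. Under $\P_\lambda$, with probability tending to one at least $n$ coordinates of $x^*$ lie in $[-t,t]$. Given their positions, the submatrix indexed by the first $n$ of them follows the model that defines $L^t$. By~\eqref{lower}, the test rejects with probability tending to one.
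\end{proof}

\section{Conclusion}
For every i.i.d.\ prior and every $\lambda\ne\lambda_c$, we have determined the asymptotic performance of the optimal test in the Gaussian spiked Wigner model. Above $\lambda_c$ both errors vanish. Below $\lambda_c$ the prior enters only through $\pi_N$, and the Gaussian picture of \citet{ekj} is valid exactly when $t^4\P(|X|>t)=o(\log t)$. We have not treated the point $\lambda=\lambda_c$, and our argument gives no rate of convergence. It would also be interesting to find the analogue of $\pi_N$ for spiked covariance matrices, and for non-Gaussian noise, where the product of two hubs is no longer small on the scale of a single entry.

\appendix

\section{The scalar channel}\label{a:scalar}

\begin{proof}[Proof of Lemma~\ref{l:quantile} and of the necessary conditions in Lemma~\ref{l:positive}]
Suppose $\lambda_c>0$, so that $\psi(r)\le r^2/(4\lambda_c)$ for all $r$. Pinsker's inequality, applied to the test functions $\cos$ and $\sin$, gives $|1-\E e^{\mathrm i\sqrt rX}|\le Cr$. By Fatou's lemma $\E X^2<\infty$, and then $\E X=0$.

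Now let $X$ be centered with unit variance, and let $y=\sqrt rX+z$. Then $\psi(r)=r/2-I(X;y)$. The Gaussian capacity bound $I(X;y)\le\frac12\log(1+r)$ gives $\psi(r)\ge r^2/4-r^3/6$, and hence $\lambda_c\le1$.

Couple $X$ with a uniform variable $U$ so that $|X|=\mathsf a(U)$, and write $A=A(p)$. Revealing $\one\{U\le p\}$ costs at most $p\log(e/p)$ in information. Applying the capacity bound on each of the two events, we get
\[
I(X;y)\le p\log\frac ep+\frac p2\log\Big(1+\frac{rA}p\Big)+\frac{1-p}2\log\Big(1+\frac{r(1-A)}{1-p}\Big).
\]
By concavity, the last term is at most $\frac12\log(1+r(1-A))$. Therefore
\[
\frac{r^2}{4\lambda_c}\ge\psi(r)\ge\frac{rA}2+\frac{r^2(1-A)^2}4-\frac{r^3}6-p\log\frac ep-\frac p2\log\Big(1+\frac{rA}p\Big).
\]
Take $r=\alpha_1A$ and put $w=A^2/p$. As $p\to0$ we have $A\to0$, and $1/\lambda_c-1<1/\alpha_1$. So for some $c>0$ and all small $p$,
\[
\Big(\frac{\alpha_1}4+2c\Big)w\le\log\frac ep+\frac12\log(1+\alpha_1w)\le\log\frac1p+C+cw .
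\]
This proves Lemma~\ref{l:quantile}. With $p=\Fb(t)$ we have $A(p)\ge t^2p$, so $t^4p\le C\log(1/p)$ for large $t$ whenever $p>0$. Either $p\le t^{-4}$ or $\log(1/p)\le4\log t$. In both cases $t^4p\le C\log t$, so $\tau<\infty$.
\end{proof}

For the rest of this appendix, $X$ is centered with unit variance and $\tau<\infty$, so~\eqref{tails} holds. Call $u\in\R$ \emph{small} if $r\le e^{-10}$ and $ru^2\le\frac1{10}\log(1/r)$, and \emph{large} otherwise. By~\eqref{tails}, for all $r>0$,
\begin{equation}\label{large}
\E[1+X^2;X\text{ large}]\le Cr,\qquad 1+r+ru^2\le Cr(1+u^2)\quad\text{for large }u.
\end{equation}
For $r\le e^{-10}$ let $\ell^{\rm s}_r(y)=\E[e^{\sqrt ryX-rX^2/2};X\text{ small}]$, and let $X'$ be an independent copy of $X$. Using $e^v\le1+v+v^2/2+|v|^3e^{|v|}$ and $|\E[X;X\text{ small}]|\le Cr$, we get
\begin{equation}\label{chi}
\E(\ell^{\rm s}_r(z)-1)^2=\P(X\text{ large})^2+\E\big[e^{rXX'}-1;X,X'\text{ small}\big]\le Cr^2+r^{3-1/10}(\E|X|^3)^2\le Cr^2 .
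\end{equation}

\begin{proof}[End of the proof of Lemma~\ref{l:positive}]
We must show that $\psi(r)\le Cr^2$. For $r>e^{-10}$ this follows from $\psi(r)\le r/2$. For $r\le e^{-10}$, split the prior into its small and large parts and use the convexity of the divergence. Bounding the divergence of the small part by its $\chi^2$-divergence, we obtain
\[
\psi(r)\le\frac{\operatorname{Var}\ell_r^{\rm s}(z)}{\P(X\text{ small})}+\frac r2\,\E[X^2;X\text{ large}]\le Cr^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:scalar}]
Let $\theta\le1/10$; the constants $C$ below do not depend on $\theta$. Put $f=\log\ell_r$ and $\psi_0(r,u)=\E f(\sqrt ru+z)$. We have $\E\psi_0(r,X)=\psi(r)$. By Gibbs' inequality,
\[
\E\psi_0(r,-X)=\E[\ell_r(-z)\log\ell_r(z)]\le\E[\ell_r(-z)\log\ell_r(-z)]=\psi(r),
\]
a bound obtained in another way by \citet{ekj}. The function $f$ is convex and satisfies $-r/2\le f(y)\le y^2/2$. In particular $\psi_\theta\ge\psi_0\ge-r/2$.

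\emph{Large coordinates.} Convexity gives $f(y)+f'(y)(y'-y)\le y'^2/2$ for all $y'$. Taking $y'=f'(y)$ yields $|f'(y)|\le2|y|+\sqrt r$. We apply the Maurey--Pisier inequality $\E e^{g(z)-\E g(z)}\le\E e^{2g'(z)^2}$ \citep{pisier} to $g=\theta f(\sqrt ru+\cdot)$, and obtain $\psi_\theta(r,u)-\psi_0(r,u)\le C\theta(1+r+ru^2)$. By~\eqref{large}, for large $u$,
\begin{equation}\label{largeu}
\psi_\theta(r,u)-\psi_0(r,u)\le C\theta r(1+u^2),\qquad|\psi_\theta(r,u)|\le Cr(1+u^2).
\end{equation}

\emph{Small coordinates.} Here $r\le e^{-10}$. Let $w=f^2e^{\max(f,0)/5}$. With all functions evaluated at $\sqrt ru+z$, we have $\E_zf\le\psi_\theta\le\E_z(e^{\theta f}-1)/\theta$. Hence
\[
\psi_\theta-\psi_0\le\theta\,\E_zw,\qquad\psi_\theta^2\le\E_zw .
\]
Since $\ell_r\ge e^{-1/2}$, we have $w+w^2\le C(\ell_r\log\ell_r-\ell_r+1)$ pointwise. Evaluated at $z$, the right side has expectation $C\psi(r)\le Cr^2$. By~\eqref{chi},
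\begin{equation}\label{smallu}
\E[w(\pm\sqrt rX+z);X\text{ small}]=\E[\ell_r^{\rm s}(\pm z)w(z)]\le\E\big[w(z)+w(z)^2+(\ell_r^{\rm s}(\pm z)-1)^2\big]\le Cr^2 .
\end{equation}

Combining~\eqref{large}, \eqref{largeu} and~\eqref{smallu}, we get for all $r>0$
\[
\E\psi_\theta(r,\pm X)\le\frac{r^2}{4\lambda_c}+C\theta r^2,\qquad
\E\big[\psi_\theta(r,\pm X)^2;|X|\le Mb\big]\le Cr^2(1+rM^2b^2).
\]
Fix $\theta$ so small that $1/(4\lambda_c)+C\theta<1/(4\lambda_1)$. Multiplying $\psi_\theta$ by $\one\{|X|\le Mb\}$ raises its mean by at most $r\Fb(Mb)/2=O(r/N)=o(r^2)$. Since $rb^2=\rho\log N$ and $Nr^2=\rho^2\log N$, Chebyshev's inequality bounds the probability in the statement by $CNr^2\rho\log N/(Nr^2)^2=C/\rho$.
\end{proof}

\section{Proof of Lemma~\ref{l:resolvent}}\label{a:resolvent}

Write $G=G(W)$. Fix $t_*\in(2,\sqrt\lambda+1/\sqrt\lambda)$, and let $\varphi$ be a bounded Lipschitz function equal to $(1+\lambda-\sqrt\lambda t)^{-1}$ on $[-t_*,t_*]$. W.o.p.\ $\|W^\circ\|\le t_*\sqrt N$, and then $G=\varphi(W^\circ/\sqrt N)$.

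For $l=1,2$, the map $W\mapsto\varphi^l(W^\circ/\sqrt N)$ is $C/\sqrt N$-Lipschitz in the Frobenius norm. Its expectation is a scalar matrix $g_lI$, because the law of $W^\circ$ is invariant under conjugation by signed permutations. By Gaussian concentration, for deterministic unit vectors $u,v$, w.o.p.
\begin{equation}\label{conc}
|u^\top G^lv-g_l\,u\cdot v|\le\frac{\log N}{\sqrt N},\qquad|\tr G^l-Ng_l|\le\log N .
\end{equation}
The semicircle law gives $g_1\to1$.

Let $S$ have bounded size. Put $\widehat G=\varphi(W^\circ_{S^cS^c}/\sqrt N)$, and $w_i=(W_{ji})_{j\notin S}$ for $i\in S$. By interlacing, $\tr\widehat G^l=\tr G^l+O(1)$ w.o.p. The Schur complement formula gives, w.o.p.,
\begin{equation}\label{schur}
(G_{SS})^{-1}=\Big(1+\lambda-\frac\lambda N\tr\widehat G\Big)I-\frac{\Delta}{\sqrt N},\qquad
\Delta_{ij}=\sqrt\lambda\,W^\circ_{ij}+\frac\lambda{\sqrt N}\big(w_i^\top\widehat Gw_j-\delta_{ij}\tr\widehat G\big).
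\end{equation}
The entries of $\Delta$ are centered and have bounded variance. By the Hanson--Wright inequality they are $\tO(1)$ w.o.p.

Take $S=\{1\}$, expand~\eqref{schur} to first order in $\Delta$, and take expectations. This gives $g_1=(1+\lambda-\lambda g_1)^{-1}+\tO(1/N)$, that is, $(g_1-1)(1-\lambda g_1)=\tO(1/N)$. Hence $g_1=1+\tO(1/N)$. Similarly, the block identity $(G^2)_{11}=G_{11}^2(1+\lambda w_1^\top\widehat G^2w_1/N)$ and~\eqref{conc} give $g_2=1+\lambda g_2+\tO(N^{-1/2})$. Therefore, for any $S$ of bounded size, w.o.p.
\begin{equation}\label{Tapprox}
T(W)_{SS}=\widehat T+\tO(N^{-1/2}),\qquad \frac{\tr\widehat G^2}N=\frac1{1-\lambda}+\tO(N^{-1/2}),
\end{equation}
where $\widehat T=\Delta+2\sqrt\lambda\,\sigma^{-2}\diag(W_{SS})$.

\emph{Proof of (i) and (ii).} The bound on the entries follows from~\eqref{conc} and $g_1=1+\tO(1/N)$. The law of $T(W)_{SS}$ depends only on $|S|$ by exchangeability. Let $\Theta$ be a symmetric matrix indexed by $S$, with entries $O(\sqrt{\log N})$. Condition on a value of $\widehat G$ that satisfies the second estimate in~\eqref{Tapprox}. Then $\tr(\Theta\widehat T)$ is the sum of a linear form in $W_{SS}$ and an independent centered quadratic form in $(w_i)_{i\in S}$ with matrix $\Xi=\lambda N^{-1/2}\,\Theta\otimes\widehat G$. Since $\|\Xi\|=\tO(N^{-1/2})$, the logarithm of the exponential moment of the quadratic form is $(1+O(\|\Xi\|))\tr\Xi^2$. Thus
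\begin{align*}
\log\E\big[e^{\tr(\Theta\widehat T)}\,\big|\,\widehat G\big]
&=2\lambda\sum_{i<j}\Theta_{ij}^2+\frac{2\lambda}{\sigma^2}\sum_i\Theta_{ii}^2+\frac{\lambda^2}{1-\lambda}\tr\Theta^2+o(1)\\
&=\frac12\operatorname{Var}\tr(\Theta Z_{SS})+o(1).
\end{align*}
Taking $\Theta$ fixed gives the convergence in (i). Taking $\Theta=\pm aa^\top/(2\sqrt N)$ and applying Markov's inequality and~\eqref{Tapprox} gives (ii).

\emph{Proof of (iii).} Let $U$ be the matrix with columns $x$ and $x'$, or the single column $x$ if $x'=0$. Let $E$ be the diagonal matrix with entries $E_i=\lambda(x_i^2+x_i'^2)/N$. Then
\[
G(Y)^{-1}=G^{-1}+E-\frac\lambda NUU^\top,\qquad\|E\|=\tO(N^{-1/2}),\qquad\tr E=O(1).
\]
All the following estimates hold w.o.p., simultaneously for all $i,j$. Put $G_1=(G^{-1}+E)^{-1}=G-GEG+O(\|E\|^2)$, the error being in operator norm. Since $G_{ij}=\delta_{ij}+\tO(N^{-1/2})$ by~\eqref{conc},
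\[
(G_1)_{ij}=G_{ij}-E_i\delta_{ij}+\tO(1/N).
\]
Also $\|G_1-G\|=\tO(N^{-1/2})$. By~\eqref{conc} again, the entries of $G_1U-U$ are $\tO(1)$, and $U^\top G_1U/N=I+O(N^{-1/4})$. Woodbury's identity reads
\[
G(Y)=G_1+\frac\lambda NG_1U\Big(I-\frac\lambda NU^\top G_1U\Big)^{-1}U^\top G_1 .
\]
The entries of $U$ are $\tO(N^{1/4})$, so
\[
\sqrt N\,(G(Y)-G)_{ij}=\frac{\alpha-\lambda\delta_{ij}}{\sqrt N}(x_ix_j+x_i'x_j')+\tO(N^{-1/4}).
\]
The term $2\sqrt\lambda\,\sigma^{-2}\diag(Y)$ in $T(Y)$ adds $2\lambda\sigma^{-2}\delta_{ij}$ to the coefficient, which becomes $\alpha+\lambda\gamma\delta_{ij}$. Multiplying by $a_ia_j/(2\sqrt N)$ and summing over the at most $k^2$ nonzero terms gives (iii). \qed

\end{document}
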